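\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ga}{\gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\title{\bfseries $\gamma$-Valued Stein--Tomas Restriction for Schatten Classes and Unitary Ideals in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$ and every compact $C^2$ hypersurface $\Sigma\subset\R^n$ whose Gaussian curvature does not vanish, we show that
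\[
 R_\Sigma:L^p(\R^n;S^a)\longrightarrow\ga(L^2(\Sigma),S^a),\qquad 1\le a<\infty,
\]
is bounded exactly when $1\le p\le\min\{a,2(n+1)/(n+3)\}$. R.~Shahmurov and V.~Shahmurov proved this for $n=3$. Our endpoint extension estimate is stronger in dimension three as well: it replaces the maximum of the row and column norms by their geometric mean, and it implies the Frank--Sabin inequality for orthonormal systems. We determine the admissible powers of the two norms at every exponent. The positive results extend, endpoint included, to all measures with a ball condition and Fourier decay, and the extension estimate holds for variable phases. Below the endpoint, an arbitrary unitary ideal satisfies the $L^p$ restriction estimate if and only if it has type $p$.
\end{abstract}

\section{Introduction}

\subsection{The scalar theorem and its natural setting}
For a finite positive measure $\mu$ on $\R^n$, the restriction and extension operators are
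\[
 R_\mu f(\omega)=\int_{\R^n}e^{-ix\cdot\omega}f(x)\,dx,
 \qquad
 E_\mu g(x)=\int e^{ix\cdot\omega}g(\omega)\,d\mu(\omega).
\]
When $\mu$ is surface measure on a smooth compact hypersurface with nonzero curvature, the theorem of Tomas and Stein \cite{Tomas,Stein} says that $R_\mu:L^{p_n}\to L^2(\mu)$ and $E_\mu:L^2(\mu)\to L^{q_n}$, where
\[
 p_n=\frac{2(n+1)}{n+3},\qquad q_n=\frac{2(n+1)}{n-1}.
\]
Mockenhaupt \cite{Mock} and Mitsis \cite{Mitsis} observed that the nonendpoint theorem needs only the two conditions
\begin{equation}\label{eq:MM}
 \mu(B(\omega,r))\lesssim r^\alpha,\qquad
 |\widehat\mu(x)|\lesssim(1+|x|)^{-\beta},
 \qquad 0<\alpha<n,\quad\beta>0.
\end{equation}
Bak and Seeger \cite{BS} proved the endpoint in that generality.

We call $\mu$ \emph{admissible} in either of the following cases.
\begin{itemize}
\item[(S)] The set $\Sigma$ is a compact subset, with nonempty relative interior, of a $C^2$ hypersurface in $\R^n$, $n\ge2$, with nonvanishing Gaussian curvature, and $\mu$ is comparable to surface measure on $\Sigma$. Here we put $\alpha=n-1$ and $\beta=(n-1)/2$. No Fourier decay is assumed.
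\item[(F)] The measure $\mu$ is nonzero and satisfies \eqref{eq:MM}.
\end{itemize}
With $\rho=n-\alpha$, the critical exponents are
\begin{equation}\label{eq:exponents}
 \theta=\frac{\rho}{\rho+\beta},\qquad p_*=\frac2{1+\theta},\qquad q_*=\frac2{1-\theta}=2+\frac{2\rho}\beta .
\end{equation}
In case (S) these are $\theta=2/(n+1)$, $p_*=p_n$ and $q_*=q_n$.

\subsection{Noncommuting coefficients}
Let $S^a$ be the Schatten class, and let $M_N$ be the space of complex $N\times N$ matrices. A matrix amplitude $G$ has two square functions,
\[
 C_G=\Big(\int G^*G\,d\mu\Big)^{1/2},\qquad R_G=\Big(\int GG^*\,d\mu\Big)^{1/2}.
\]
For $2\le q<\infty$, the larger of their $S^q$ norms is equivalent to the Gaussian norm of $G$ in $\ga(L^2(\mu),S^q)$. A scalar bound $L^2\to L^q$ does not automatically extend to such amplitudes, as Harcharras showed for $\Lambda(q)$ sets \cite{Har}.

R.~Shahmurov and V.~Shahmurov \cite{SS1} proved that in case (S) with $n=3$,
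\begin{equation}\label{eq:SS}
 \|E_\mu G\|_{L^4(\R^3;S^4)}\lesssim\max\{\|C_G\|_4,\|R_G\|_4\}.
\end{equation}
They deduced the sharp restriction range $p\le\min\{a,4/3\}$ for $S^a$. Their argument expands a fourth power, and they left other dimensions and variable phases open.

In later work \cite{SS3} they showed that, on smooth hypersurfaces in $\R^n$, restriction holds for \emph{all} Banach spaces of type $t$ exactly when
\[
 p\le\min\{p_n,\ nt/(n-1+t)\}.
\]
For $S^a$ this reaches $p_n$ only if $a\ge2(n+1)/(n+2)$, and for $a>1$ it never reaches the line $p=a$. In \cite{SS2} they proved that the Lorentz space $\ell^{p_n,s}$ fails the endpoint estimate unless $s=p_n$.

\subsection{Main results}
We begin with the endpoint extension theorem. Throughout the paper, constants are independent of the matrix size $N$.

\begin{theorem}\label{thm:main}
Let $\mu$ be admissible and $q=q_*$. For every $G\in L^2(\mu;M_N)$,
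\begin{equation}\label{eq:weighted}
 \|E_\mu G\|_{L^q(\R^n;S^q)}\lesssim\sup_{A,B}\|AGB\|_{L^2(\mu;S^2)},
\end{equation}
where $A,B$ range over the positive matrices in the unit ball of $S^{4/\theta}$. Consequently
\begin{equation}\label{eq:mean}
 \boxed{\ \|E_\mu G\|_{L^q(\R^n;S^q)}\lesssim\|C_G\|_q^{1/2}\|R_G\|_q^{1/2}\le\|G\|_{\ga(L^2(\mu),S^q)}.\ }
\end{equation}
\end{theorem}

For a column of $N$ orthonormal functions on a surface in $\R^3$, the bound \eqref{eq:SS} is $N^{1/2}$. The bound \eqref{eq:mean} is $N^{3/8}$, which is optimal. More generally, the next theorem identifies the possible balances between rows and columns.

\begin{theorem}\label{thm:balance}
Let $\mu$ be admissible, $2\le q<\infty$ and $0\le\tau\le1$. The estimate
\begin{equation}\label{eq:balance}
 \|E_\mu G\|_{L^q(\R^n;S^q)}\lesssim\|C_G\|_q^{\tau}\|R_G\|_q^{1-\tau}
\end{equation}
holds whenever
\begin{equation}\label{eq:balance-range}
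 \boxed{\ (q-2)\min\{\tau,1-\tau\}\ge(n-\alpha)/\beta.\ }
\end{equation}
This condition is necessary in case (S). It is also necessary in case (F) if $\beta=\alpha/2$ and $\supp\mu$ is covered by $O(r^\alpha)$ balls of radius $1/r$ for all $r\ge1$.
\end{theorem}

On the restriction side we obtain the whole Schatten range.

\begin{theorem}\label{thm:range}
Let $\mu$ be admissible and $1\le a<\infty$. Then
$R_\mu:L^p(\R^n;S^a)\to\ga(L^2(\mu),S^a)$ is bounded for
\begin{equation}\label{eq:range}
 \boxed{\ 1\le p\le\min\{a,p_*\}.\ }
\end{equation}
In case (S) it is bounded for no other $p\ge1$.
\end{theorem}

The last result goes beyond the Schatten scale. Let $F$ be a symmetric Banach sequence space, and let $S_F$ be the corresponding unitary ideal.

\begin{theorem}\label{thm:ideals}
Let $\mu$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item For $1<p<p_*$,
\[
 \boxed{\ R_\mu:L^p(\R^n;S_F)\to\ga(L^2(\mu),S_F)\text{ is bounded}\iff S_F\text{ has type }p.\ }
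\]
Both conditions are equivalent to $F$ having type $p$.
\item For $p=p_*$, the operator is bounded if $F$ is $p_*$-convex and has finite cotype. This includes every $F$ of type greater than $p_*$.
\end{enumerate}
\end{theorem}

Part (a) is false for general Banach spaces by \cite{SS3}, and it is false at $p=p_n$ by \cite{SS2}.

\subsection{At a glance: what is gained}
\begin{center}
\small
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{>{\raggedright\arraybackslash}p{0.21\textwidth}>{\raggedright\arraybackslash}p{0.36\textwidth}>{\raggedright\arraybackslash}p{0.33\textwidth}}
\toprule
Question & Earlier result & This paper\\
\midrule
Sharp range for $S^a$ & $n=3$ \cite{SS1}; smooth $\Sigma$ and $a\ge\frac{2(n+1)}{n+2}$ \cite{SS3} & all $n$, all $a$, $C^2$ surfaces\\
Norm of the amplitude & maximum of row and column norms \cite{SS1} & geometric mean; optimal powers for all $q$\\
General measures & scalar endpoint \cite{BS} & matrix and orthonormal endpoints\\
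Variable phases & scalar \cite{Stein} and orthonormal \cite{FS2} endpoints & matrix endpoint\\
Unitary ideals, $p<p_n$ & universal type condition \cite{SS3} & type $p$ is necessary and sufficient\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Relation to trace-ideal and operator-space results}
The proof does not expand a power of the extension. We divide $f$ on the left and on the right by powers of two density matrices built from $f$. The restriction of the resulting function is then estimated in a Hilbert space, where the $TT^*$ method applies.

Several ingredients have a history. The two-sided weights come from Pisier's operator Hilbert space $OH$ and his vector-valued Schatten classes \cite{PisOH,PisLp}. In that language, \eqref{eq:weighted} expresses complete boundedness of $E_\mu$ from $OH$ to $L^q$, although no operator-space theory is needed below. Frank and Sabin \cite{FS1} used analytic interpolation with a Hilbert--Schmidt endpoint to prove restriction estimates for orthonormal systems. We recover their Stein--Tomas inequality as the column case of \eqref{eq:weighted}. Hong, Lai and Wang \cite{HLW} used $TT^*$ and analytic interpolation for a different noncommutative problem, on quantum Euclidean spaces.

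To reach the endpoint for general measures we decompose the function in the interpolation parameter, a device due to Peetre \cite{Peetre}. The pieces are summed by adapting the two-step argument of Bak and Seeger \cite{BS}. The necessity of type is the translation argument of \cite{SS1}. Lemma~\ref{lem:cover} is an elementary relative of Pisier's factorization through weak $L^p$ \cite{PisWeak}. For the passage of type and cotype from $F$ to $S_F$, see Garling and Tomczak-Jaegermann \cite{GTJ}.

\section{Unitary ideals and \texorpdfstring{$\gamma$}{gamma}-radonifying operators}\label{sec:prelim}

\subsection{Unitary ideals}
Write $s(A)=(s_k(A))_{k\ge1}$ for the decreasing sequence of singular values, and $\|A\|_a=\|s(A)\|_{\ell^a}$. We use H\"older's inequality, trace duality, and complex interpolation for $S^a$ and $L^p(S^a)$. We also use that $S^a$ has type $2$ for $2\le a<\infty$; see \cite{HNVW}. Complex powers of a positive matrix are taken on its support and are zero on its kernel.

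A symmetric sequence space $F$ is the completion of the finitely supported sequences in a norm invariant under permutations and unimodular multipliers. The ideal $S_F$ is the completion of $\bigcup_NM_N$ in the norm $\|s(A)\|_F$. The space $F$ is \emph{$p$-convex}, respectively \emph{$b$-concave}, if
\[
 \Big\|\Big(\sum|y_i|^p\Big)^{1/p}\Big\|_F\lesssim\Big(\sum\|y_i\|_F^p\Big)^{1/p},
 \quad\text{respectively}\quad
 \Big(\sum\|y_i\|_F^b\Big)^{1/b}\lesssim\Big\|\Big(\sum|y_i|^b\Big)^{1/b}\Big\|_F .
\]
It has an \emph{upper $p$-estimate} if the first inequality holds for disjointly supported $y_i$. We need the following facts from \cite[Section 1.f]{LT}. Finite cotype implies $b$-concavity for some $b<\infty$. Type $p>1$ implies finite cotype, an upper $p$-estimate, and $u$-convexity for every $1\le u<p$.

By density it suffices to prove our restriction estimates for \emph{simple} functions. By this we mean measurable functions $\R^n\to M_N$ with bounded support and finitely many values.

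\subsection{Gaussian norms}
Let $H$ be a separable Hilbert space and $X$ a Banach space. For a finite sum $G=\sum h_j\otimes x_j$ with $(h_j)$ orthonormal,
\[
 \|G\|_{\ga(H,X)}=\Big(\E\Big\|\sum\gamma_jx_j\Big\|_X^2\Big)^{1/2},
\]
where the $\gamma_j$ are independent standard complex Gaussians. The completion is $\ga(H,X)$. A bounded operator between Hilbert spaces acts on the corresponding $\ga$ spaces with no larger norm; this is the ideal property. All moments of the norm of a Gaussian sum are equivalent, with constants independent of $X$. The space $X$ has type $p$ if $\|G\|_\ga\lesssim(\sum\|x_j\|^p)^{1/p}$. See \cite{HNVW} for these notions.

For matrix coefficients, $C_G^2=\sum x_j^*x_j$ and $R_G^2=\sum x_jx_j^*$. The norm of the Hilbert space $H\otimes S^2$ is written $\|G\|$, without a subscript. The following comparison lemma shows that \eqref{eq:weighted} implies \eqref{eq:mean}.

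\begin{lemma}\label{lem:compare}
Let $0<\theta<1$ and $q=2/(1-\theta)$. If $A,B\ge0$ lie in the unit ball of $S^{4/\theta}$, then
\[
 \|AGB\|^2\le\|C_G\|_q\|R_G\|_q\le\|G\|_{\ga(H,S^q)}^2 .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\[
 \|AGB\|^2=\sum_j\Tr\big((A^2x_j)^*x_jB^2\big)\le\|A^2R_G\|_2\,\|C_GB^2\|_2 .
\]
H\"older's inequality with $\theta/2+1/q=1/2$ gives the first claim. If $Z=\sum\gamma_jx_j$, then $\|C_G\|_q^2=\|\E Z^*Z\|_{q/2}\le\E\|Z\|_q^2$. The same holds for $R_G$.
\end{proof}

\section{Local geometry of the kernel}\label{sec:kernel}

Let $x\mapsto k_x$ be a measurable map $\R^n\to H$ with $\|k_x\|\lesssim1$. Put
\[
 Th(x)=\langle h,k_x\rangle,\qquad T^*f=\int k_x\otimes f(x)\,dx,\qquad K(x,y)=\langle k_y,k_x\rangle .
\]
Both operators act entrywise on matrices. The choice $H=L^2(\mu)$, $k_x(\omega)=e^{-ix\cdot\omega}$ gives $T=E_\mu$ and $T^*=R_\mu$.

Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Let $\chi_j(x,y)=\chi(2^{-j}(x-y))$ for $j\ge0$, and $\chi_j=0$ for $j<0$. The kernel $K_j=K(\chi_j-\chi_{j-1})$ vanishes outside $\Omega_j$, where
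\[
 \Omega_0=\{|x-y|\le2\},\qquad\Omega_j=\{2^{j-1}\le|x-y|\le2^{j+1}\}\ \ (j\ge1),\qquad\Omega_j=\emptyset\ \ (j<0).
\]
Given $\rho,\beta>0$, define $\theta,p_*,q_*$ by \eqref{eq:exponents}. We consider two hypotheses.
\begin{itemize}
\item[(H1)] For all $z\in\R^n$, $r\ge1$ and $h\in H$, we have $\int_{B(z,r)}|Th|^2\lesssim r^\rho\|h\|^2$.
\item[(H2)] There is $\eta\in(\theta,1]$ with the following property. Each $K_j$, $j\ge0$, is a uniformly convergent sum of bounded kernels $L_{j,m}$ vanishing outside $\Omega_j$, and, uniformly in $j$,
\[
 \sum_m\big(2^{-j\rho}\|L_{j,m}\|_{L^2\to L^2}\big)^{1-\eta}\big(2^{j\beta}\|L_{j,m}\|_\infty\big)^\eta\lesssim1 .
\]
\end{itemize}
The pointwise bound $|K(x,y)|\lesssim(1+|x-y|)^{-\beta}$ gives (H2) with $\eta=1$ and a single term. The extra freedom is needed only for $C^2$ surfaces.

The ball condition in \eqref{eq:MM} gives (H1) for $E_\mu$ with $\rho=n-\alpha$. Indeed, majorize $\one_{B(0,1)}$ by a Schwartz function with compactly supported Fourier transform. Rescaling and applying Schur's test, we get
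\[
 \int_{B(z,r)}|E_\mu h|^2\lesssim r^n\iint_{|\omega-\omega'|\lesssim1/r}|h(\omega)h(\omega')|\,d\mu\,d\mu\lesssim r^{n-\alpha}\|h\|^2 .
\]

Our first lemma turns (H1) into a bound for averages over modulations. Write $e_\xi(x)=e^{ix\cdot\xi}$, and write $\|W\|_{L^2}$ for the norm in $L^2(\R^n;S^2)$.

\begin{lemma}\label{lem:average}
Assume (H1). If $\Xi$ is a Schwartz function, $W$ is simple and $r\ge1$, then
\[
 \int|\Xi(\xi)|\,\|T^*(e_{\xi/r}W)\|^2\,d\xi\lesssim_\Xi r^\rho\|W\|_{L^2}^2 .
\]
The same bound holds with $W$ replaced by any modulation of $W$.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty(B(0,1))$ with $|\widehat\varphi|\ge1$ on the unit ball, and put $\varphi_r=\varphi(\cdot/r)$. Apply Plancherel's theorem to the convolution of $\varphi_r$ with the Hilbert-valued function $x\mapsto k_x\otimes W(x)$. This gives
\[
 \int_{|\xi|\le1}\|T^*(e_{\xi/r}W)\|^2\,d\xi
 \lesssim r^{-n}\int\|T^*(\varphi_r(z-\cdot)W)\|^2\,dz .
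\]
By the dual form of (H1), applied to each entry, the right side is $O(r^\rho\|W\|_{L^2}^2)$. The argument applies equally to modulations of $W$, so the unit ball may be replaced by any translate. Summing over a covering of $\R^n$ by unit balls finishes the proof.
\end{proof}

The second lemma takes the place of stationary phase on a $C^2$ graph.

\begin{lemma}\label{lem:C2}
Let $d=n-1\ge1$. Suppose that $\phi\in C^2(\R^d)$ has bounded Hessian and that
$|\nabla\phi(\xi)-\nabla\phi(\xi')|\gtrsim|\xi-\xi'|$.
Let $0\le w\in C_c^\infty(\R^d)$, and let $\mu$ be the image of $w\,d\xi$ under $\xi\mapsto(\xi,\phi(\xi))$. Then $E_\mu$ satisfies (H1) and (H2) with $\rho=1$, $\beta=d/2$ and $\eta=2/n$.
\end{lemma}

\begin{proof}
The ball condition holds with $\alpha=d$, which gives (H1). In (H2) a single term suffices for $j=0$, so let $r=2^j\ge2$. We have $K(x,y)=\kappa(x-y)$, where
\[
 \kappa(x',t)=\int e^{i(x'\cdot\xi+t\phi(\xi))}w(\xi)\,d\xi .
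\]

Choose $\psi\in C_c^\infty(\R^d)$ whose integer translates sum to $1$. For $\nu\in\Z^d$, let $\xi_\nu=r^{-1/2}\nu$ and let $\ell_\nu$ be the affine Taylor polynomial of $\phi$ at $\xi_\nu$. For $|t|\le2r$ put
\[
 b_{\nu,t}(\zeta)=\psi(\zeta)\,\big(we^{it(\phi-\ell_\nu)}\big)(\xi_\nu+r^{-1/2}\zeta).
\]
These functions are supported in a fixed ball and are uniformly bounded in $C^2$. We retain only the $O(r^{d/2})$ indices $\nu$ for which they are nonzero; the corresponding $\xi_\nu$ lie in a fixed ball.

Let $\varrho\in C_c^\infty(\R^d)$ be even with integral $1$, and set $\varrho_m=2^{md}\varrho(2^m\cdot)$. Define $b^0_{\nu,t}=b_{\nu,t}*\varrho_0$, and $b^m_{\nu,t}=b_{\nu,t}*(\varrho_m-\varrho_{m-1})$ for $m\ge1$. These functions are again supported in a fixed ball. Convolution with $\varrho_m-\varrho_{m-1}$, or with any of its derivatives, annihilates affine functions. By Taylor's formula, the derivatives of $b^m_{\nu,t}$ of order $k\ge0$ are therefore $O_k(2^{mk}4^{-m})$. Integration by parts gives
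\begin{equation}\label{eq:bm}
 \Big|\int e^{iv\cdot\zeta}b^m_{\nu,t}(\zeta)\,d\zeta\Big|\lesssim4^{-m}(1+2^{-m}|v|)^{-d-1}.
\end{equation}

Put
\[
 \kappa_m(x',t)=\one_{\{|t|\le2r\}}\int e^{ix'\cdot\xi}\sum_\nu e^{it\ell_\nu(\xi)}b^m_{\nu,t}\big(r^{1/2}(\xi-\xi_\nu)\big)\,d\xi
\]
and $L_{j,m}(x,y)=\kappa_m(x-y)(\chi_j-\chi_{j-1})(x,y)$. The summands in $\nu$ have boundedly overlapping supports, so their sum is $O(4^{-m})$. Hence $\sum_mL_{j,m}=K_j$ uniformly. Plancherel in $x'$ and Minkowski in $t$ show that convolution with $\kappa_m$ has norm $O(r4^{-m})$ on $L^2(\R^n)$. The cutoff has a Fourier transform of bounded $L^1$ norm, and so
\[
 \|L_{j,m}\|_{L^2\to L^2}\lesssim r4^{-m}.
\]

For $r/2\le|(x',t)|\le2r$, estimate \eqref{eq:bm} yields
\[
 |\kappa_m(x',t)|\lesssim r^{-d/2}4^{-m}\sum_\nu(1+2^{-m}|v_\nu|)^{-d-1},
 \qquad v_\nu=r^{-1/2}\big(x'+t\nabla\phi(\xi_\nu)\big).
\]
Fix a small $c>0$. If $|t|\ge cr$, the points $v_\nu$ are uniformly separated, and the sum is $O(2^{md})$. If $|t|<cr$, then $|v_\nu|\gtrsim r^{1/2}$, and the sum is $O(r^{d/2}(2^{-m}r^{1/2})^{-d})=O(2^{md})$. Thus
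\[
 \|L_{j,m}\|_\infty\lesssim r^{-d/2}4^{-m}2^{md}.
\]
The series in (H2) is dominated by $\sum_m2^{m(d\eta-2)}$. This converges for $\eta=2/n$, and $\theta=2/(n+1)<\eta\le1$.
\end{proof}

\section{The two-weight proof of the endpoint}\label{sec:proof}

In this section $p=p_*$. Let $f$ be simple with $\|f\|_{L^p(S^p)}=1$, and let $f(x)=u(x)|f(x)|$ be its polar decomposition. The matrices
\[
 D_1=\int|f(x)^*|^p\,dx,\qquad D_2=\int|f(x)|^p\,dx
\]
are positive and have trace one. For complex $z$ set
\[
 W_z(x)=D_1^{-z/4}\,u(x)|f(x)|^{p(1+z)/2}\,D_2^{-z/4}.
\]
For almost every $x$, the supports of $D_1$ and $D_2$ contain the left and right supports of $f(x)$. Since $p(1+\theta)/2=1$, it follows that
\begin{equation}\label{eq:factor}
 f=D_1^{\theta/4}W_\theta D_2^{\theta/4},\qquad
 T^*f=D_1^{\theta/4}(T^*W_\theta)D_2^{\theta/4}.
\end{equation}
The following factorization theorem is the source of all our positive results.

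\begin{theorem}\label{thm:factor}
If $T$ satisfies (H1) and (H2), then
\begin{equation}\label{eq:core}
 \|T^*W_\theta\|\lesssim1,
\end{equation}
with a constant independent of $f$ and $N$.
\end{theorem}

We first split $W_\theta$ into pieces, each adapted to one spatial scale. This decomposition does not involve $T$.

\begin{lemma}\label{lem:atoms}
There are simple functions $U_k$, $k\in\Z$, only finitely many of them nonzero, with $W_\theta=\sum_kU_k$, and there is a function $\Gamma\ge0$ on $\R^n\times\R^n$, such that
\begin{align}
 \|U_k\|_{L^2}&=2^{-k\rho/2}\varepsilon_k,&\sum_k\varepsilon_k^2&\lesssim1,\label{eq:atomL2}\\
 |\Tr(U_k(x)^*U_l(y))|&\le2^{(k+l)\beta/2}\,\Gamma(x,y),&\iint\Gamma&\lesssim1.\label{eq:atomL1}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the two boundary lines.} If $\operatorname{Re}z=0$, then
\begin{equation}\label{eq:line0}
 \|W_z\|_{L^2}^2\le\int\Tr|f|^p=1 .
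\end{equation}
If $\operatorname{Re}z=1$, write $W_z=P_zQ_z$ with
\[
 P_z=D_1^{-z/4}u|f|^{p/2},\qquad Q_z=|f|^{pz/2}D_2^{-z/4}.
\]
Since $u|f|^pu^*=|f^*|^p$, we have $\int P_zP_z^*=D_1^{1/2}$ and $\int Q_z^*Q_z=D_2^{1/2}$. For $\operatorname{Re}z=\operatorname{Re}z'=1$, cyclicity of the trace gives
\[
 |\Tr(W_z(x)^*W_{z'}(y))|\le\|P_z(x)^*P_{z'}(y)\|_2\,\|Q_{z'}(y)Q_z(x)^*\|_2 .
\]
The square of the first factor has integral
\[
 \Tr\Big(\int P_zP_z^*\,dx\int P_{z'}P_{z'}^*\,dy\Big)=\Tr D_1=1 .
\]
Likewise, the square of the second has integral $\Tr D_2=1$. Therefore
\begin{equation}\label{eq:line1}
 \iint|\Tr(W_z(x)^*W_{z'}(y))|\,dx\,dy\le1 .
\end{equation}

\emph{Step 2: decomposition in the parameter.} Put $\kappa=(\rho+\beta)/2$. Because $f$ takes finitely many values, the spectral theorem gives a finite expansion
\[
 W_z=\sum_\lambda2^{-\kappa\lambda z}V_\lambda,
\]
with real $\lambda$ and simple $V_\lambda$. Choose $\zeta\in C_c^\infty(\R)$ whose integer translates sum to $1$, and define
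\[
 U_k=\sum_\lambda\zeta(\lambda-k)2^{-\kappa\lambda\theta}V_\lambda .
\]
Then $\sum_kU_k=W_\theta$. For $s\in\{0,1\}$, let $\omega_s$ be the Schwartz function with
\[
 \zeta(v)2^{\kappa v(s-\theta)}=\int_\R\omega_s(t)2^{-i\kappa vt}\,dt .
\]
Substituting $v=\lambda-k$ gives
\begin{equation}\label{eq:Uk}
 U_k=2^{\kappa k(s-\theta)}\int_\R\omega_s(t)\,2^{i\kappa kt}\,W_{s+it}\,dt .
\end{equation}
The prefactor equals $2^{-k\rho/2}$ for $s=0$ and $2^{k\beta/2}$ for $s=1$.

For $s=0$, partition $\R$ into intervals $I$ of length $2\pi/(\kappa\log2)$. On each of them the functions $2^{i\kappa kt}$ are orthogonal. Bessel's inequality for Hilbert-valued functions and \eqref{eq:line0} give
\[
 \Big(\sum_k\varepsilon_k^2\Big)^{1/2}\lesssim\sum_I\|\omega_0\|_{L^2(I)}\lesssim1 .
\]
For $s=1$, formulas \eqref{eq:Uk} and \eqref{eq:line1} prove \eqref{eq:atomL1} with
\[
 \Gamma(x,y)=\iint|\omega_1(t)\omega_1(t')|\,|\Tr(W_{1+it}(x)^*W_{1+it'}(y))|\,dt\,dt'.\qedhere
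\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For a bounded kernel $L$, write
\[
 \mathcal Q_L(V,W)=\iint L(x,y)\Tr(V(x)^*W(y))\,dx\,dy .
\]
Thus $\mathcal Q_K(V,W)=\langle T^*W,T^*V\rangle$. For each $J\in\Z$ we have $K=K\chi_J+\sum_{j>J}K_j$, and the sum is finite on bounded sets.

\smallskip
\noindent\emph{Step 1: large distances.}
Put $\Gamma_j=\iint_{\Omega_j}\Gamma$, so that $\sum_j\Gamma_j\lesssim1$. By Lemma~\ref{lem:atoms}, the quantity $|\mathcal Q_{L_{j,m}}(U_k,U_l)|$ is bounded by each of
\[
 \|L_{j,m}\|_{L^2\to L^2}\,2^{-(k+l)\rho/2}\varepsilon_k\varepsilon_l
 \qquad\text{and}\qquad
 \|L_{j,m}\|_\infty\,2^{(k+l)\beta/2}\Gamma_j .
\]
Take the geometric mean with weights $1-\eta$ and $\eta$, and sum in $m$ by (H2). With $\delta=(\rho+\beta)(\eta-\theta)>0$, we obtain
\begin{equation}\label{eq:far}
 |\mathcal Q_{K_j}(U_k,U_l)|\lesssim2^{-\delta(j-(k+l)/2)}(\varepsilon_k\varepsilon_l+\Gamma_j).
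\end{equation}
This remains true if $U_k$ and $U_l$ are modulated, since modulation preserves \eqref{eq:atomL2} and \eqref{eq:atomL1}.

\smallskip
\noindent\emph{Step 2: small distances.}
Write $\chi(v)=\int\Xi(\xi)e^{-i\xi\cdot v}\,d\xi$. For $J\ge0$ and $r=2^J$,
\[
 \mathcal Q_{K\chi_J}(V,W)=\int\Xi(\xi)\,\big\langle T^*(e_{\xi/r}W),T^*(e_{\xi/r}V)\big\rangle\,d\xi .
\]
We apply Cauchy--Schwarz and use Lemma~\ref{lem:average}, either for both factors or for one. This gives
\begin{align}
 |\mathcal Q_{K\chi_J}(V,W)|&\lesssim2^{J\rho}\|V\|_{L^2}\|W\|_{L^2},\label{eq:near1}\\
 |\mathcal Q_{K\chi_J}(V,W)|&\lesssim2^{J\rho/2}\|W\|_{L^2}\sup_\xi\|T^*(e_\xi V)\|.\label{eq:near2}
\end{align}
For $J<0$ the left sides vanish, so both bounds hold for all $J$.

\smallskip
\noindent\emph{Step 3: one piece.}
Split the kernel at $J=k$. Estimates \eqref{eq:near1} and \eqref{eq:far} give
\[
 \sup_\xi\|T^*(e_\xi U_k)\|^2\lesssim b_k^2:=\varepsilon_k^2+\sum_{j>k}2^{-\delta(j-k)}\Gamma_j,
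 \qquad\text{and}\qquad\sum_kb_k^2\lesssim1 .
\]

\smallskip
\noindent\emph{Step 4: two pieces.}
Let $l=k+h$ with $h\ge0$, and split at $J=k+\lceil3h/4\rceil$. We use \eqref{eq:near2} with Step 3 for the near part, and \eqref{eq:far} for the rest:
\[
 |\mathcal Q_K(U_k,U_{k+h})|\lesssim2^{-\rho h/8}b_k\varepsilon_{k+h}
 +\sum_{i>3h/4}2^{-\delta(i-h/2)}\big(\varepsilon_k\varepsilon_{k+h}+\Gamma_{k+i}\big).
\]
The sum of the right side over $k\in\Z$ is $O(2^{-\rho h/8}+2^{-\delta h/4})$. Hence
\[
 \|T^*W_\theta\|^2\le2\sum_{h\ge0}\sum_k|\mathcal Q_K(U_k,U_{k+h})|\lesssim1 .\qedhere
\]
\end{proof}

\section{Global surfaces, general measures, and the row/column balance}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $T=E_\mu$, estimate \eqref{eq:core} reads
\begin{equation}\label{eq:core-mu}
 \int\|\widehat{W_\theta}(\omega)\|_2^2\,d\mu(\omega)\lesssim1 .
\end{equation}
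In case (F) it follows from Theorem~\ref{thm:factor}, whose hypotheses were checked in Section~\ref{sec:kernel}.

In case (S), the surface is locally a rotated graph of a $C^2$ function with an invertible Hessian $H_0$ at the base point. Multiply the second-order Taylor remainder of this function by a cutoff at a sufficiently small scale. This produces $\phi\in C^2(\R^{n-1})$ that agrees with the original function near the base point and satisfies
\[
 \|D^2\phi-H_0\|\le\tfrac12\|H_0^{-1}\|^{-1}\quad\text{everywhere}.
\]
Such a $\phi$ meets the hypotheses of Lemma~\ref{lem:C2}. By compactness, $\mu$ is dominated by a finite sum of rotations of the measures in that lemma. The left side of \eqref{eq:core-mu} is additive and monotone in $\mu$, and rotating $f$ does not change $D_1$ or $D_2$. Thus \eqref{eq:core-mu} holds in case (S) too.

Now let $f$ be simple with $\|f\|_{L^{p_*}(S^{p_*})}=1$. By \eqref{eq:factor},
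\begin{equation}\label{eq:duality}
 \Big|\int\Tr(f^*\,TG)\Big|=\big|\big\langle D_1^{\theta/4}GD_2^{\theta/4},T^*W_\theta\big\rangle\big|
 \lesssim\|D_1^{\theta/4}GD_2^{\theta/4}\|.
\end{equation}
Both weights have norm one in $S^{4/\theta}$. Taking the supremum over $f$ proves \eqref{eq:weighted}, and Lemma~\ref{lem:compare} gives \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
\emph{Sufficiency.} Condition \eqref{eq:balance-range} forces $q\ge q_*$, and the case $q=q_*$ is Theorem~\ref{thm:main}. Let $q>q_*$. Transposition exchanges the row and column norms, and we may take geometric means of two valid estimates. It therefore suffices to treat
\[
 1-\tau=\frac{\rho}{\beta(q-2)}=\frac{q_*-2}{2(q-2)} .
\]
Write $G=\sum h_j\otimes x_j$ with $(h_j)$ orthonormal, and normalize $\|C_G\|_q=1$. Put $t=q_*/q$ and $G_z=GC_G^{z/t-1}$, so that $G_t=G$.

On $\operatorname{Re}z=0$ we have $\|C_{G_z}\|_\infty\le1$. Hence $\|E_\mu G_z(x)\|_\infty\lesssim1$ for every $x$, by Cauchy--Schwarz.

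On $\operatorname{Re}z=1$ we have $\|C_{G_z}\|_{q_*}=\|C_G^{1/t}\|_{q_*}=1$ and
\[
 R_{G_z}^2=\Lambda\big(C_G^{2/t-2}\big),\qquad\Lambda(y)=\sum_jx_jyx_j^* .
\]
H\"older's inequality for block matrices shows that $\Lambda:S^\infty\to S^{q/2}$ has norm at most $\|R_G\|_q^2$. The same argument for the adjoint map shows that $\Lambda:S^{(q/2)'}\to S^1$ has norm at most $\|C_G\|_q^2=1$. By interpolation,
\[
 \|\Lambda\|_{S^v\to S^{q_*/2}}\le\|R_G\|_q^{2\sigma},
 \qquad\frac1v=\frac2{q_*}-\frac2q,\qquad\sigma=\frac{1-2/q_*}{1-2/q}.
\]
Since $(2/t-2)v=q$, we get $\|R_{G_z}\|_{q_*}\le\|R_G\|_q^\sigma$. Theorem~\ref{thm:main} now bounds $E_\mu G_z$ in $L^{q_*}(S^{q_*})$ by a constant times $\|R_G\|_q^{\sigma/2}$.

Interpolating between the two lines gives $\|E_\mu G\|_{L^q(S^q)}\lesssim\|R_G\|_q^{t\sigma/2}$. As $t\sigma/2=1-\tau$, this is \eqref{eq:balance}.

\smallskip
\emph{Necessity.} In both of the stated cases, $\mu$ is carried by $N\lesssim r^\alpha$ disjoint sets $\Delta_i$ of positive measure and diameter at most $1/r$. With $e_{ij}$ the matrix units, take
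\[
 G=\sum_{i=1}^N\mu(\Delta_i)^{-1/2}\one_{\Delta_i}\otimes e_{i1}.
\]
Then $\|C_G\|_q=N^{1/2}$ and $\|R_G\|_q=N^{1/q}$. For $|x|\le r$ we have $|E_\mu\one_{\Delta_i}(x)|\ge\frac12\mu(\Delta_i)$, so $\|E_\mu G(x)\|_q^2\ge\frac14\mu(\R^n)$. Letting $r\to\infty$ in \eqref{eq:balance} gives
\[
 \frac nq\le\alpha\Big(\frac\tau2+\frac{1-\tau}q\Big),
 \qquad\text{that is,}\qquad
 \tau(q-2)\ge\frac{2(n-\alpha)}\alpha=\frac{n-\alpha}\beta .
\]
The transpose of $G$ gives the same bound for $1-\tau$.
\end{proof}

\section{The sharp Schatten range and general unitary ideals}\label{sec:range}

Fix a linear isometry $g$ from $H=L^2(\mu)$ onto a space of jointly Gaussian complex variables in $L^2(\Omega)$, taking an orthonormal basis to $(\gamma_j)$. For simple $f$ put $\cZ f=(g\otimes I)R_\mu f$. Then $\cZ$ is linear, and for every norm $X$ on $M_N$,
\[
 \|R_\mu f\|_{\ga(H,X)}=\|\cZ f\|_{L^2(\Omega;X)} .
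\]

\subsection{The positive range}
We prove that
\begin{equation}\label{eq:Z}
 \|\cZ f\|_{L^2(\Omega;S^a)}\lesssim\|f\|_{L^p(S^a)},\qquad1\le p\le p_*,\quad p\le a<\infty .
\end{equation}
Three cases suffice.

For $p=1$ and any $a$, use $\cZ f=\int g(k_x)f(x)\,dx$ and the triangle inequality.

For $p=a=p_*$, normalize $f$ and use \eqref{eq:factor}. Since $1/p_*=\theta/4+1/2+\theta/4$, H\"older's inequality and \eqref{eq:core-mu} give
\[
 \E\|\cZ f\|_{p_*}^2\le\E\|\cZ W_\theta\|_2^2=\|R_\mu W_\theta\|^2\lesssim1 .
\]

For $p=p_*$ and $2\le a<\infty$, let $\|f\|_{L^p(S^a)}=1$. Write $f=wf_0$ with $w(x)=\|f(x)\|_a^{1-p/2}$, so that $\|w\|_{2/\theta}=\|f_0\|_{L^2(S^a)}=1$. Type $2$ bounds the simple function $f_0$ in $\ga(L^2(\R^n),S^a)$. By the scalar case of \eqref{eq:core-mu}, the map $h\mapsto R_\mu(wh)$ has norm $O(1)$ from $L^2(\R^n)$ to $H$. The ideal property gives \eqref{eq:Z}.

The convex hull of these three sets of points $(1/p,1/a)$ contains the range in \eqref{eq:Z}. Complex interpolation proves \eqref{eq:Z}, and with it the positive part of Theorem~\ref{thm:range}.

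\subsection{Necessity}\label{subsec:nec}
Suppose that $R_\mu:L^p(\R^n;X)\to\ga(H,X)$ is bounded. Choose a multiple $\varphi$ of the indicator of a ball with $\|\widehat\varphi\|_{L^2(\mu)}=1$. The measure $|\widehat\varphi|^2\mu$ has no atoms. By Wiener's lemma, the mean square of its Fourier transform over large balls tends to zero.

Given $M$, we may therefore choose $y_1,\dots,y_M$ successively so that the translates $\varphi(\cdot-y_i)$ have disjoint supports and the Gram matrix of their restrictions is as close to the identity as we wish. Test the estimate on $\sum_i\varphi(\cdot-y_i)x_i$. The ideal property then shows that $X$ has type $p$.

For $X=S^a$, the diagonal matrix units now force $p\le a$. In case (S), the scalar Knapp example forces $p\le p_n$. This completes the proof of Theorem~\ref{thm:range}.

\subsection{Reduction to singular values}
Suppose that $F$ is $b$-concave, and fix $c$ with $\max\{b,2\}<c<\infty$. For a finitely supported decreasing sequence $s\ge0$, put
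\[
 \tilde s_m=\Big(s_m^c+\frac1m\sum_{k>m}s_k^c\Big)^{1/c}.
\]
This sequence is decreasing and dominates $s$. We claim that
\begin{equation}\label{eq:tilde}
 \|\tilde s\|_F\lesssim\|s\|_F .
\end{equation}
Indeed, $\tilde s_m\le s_m+\sum_{i\ge0}2^{i/c}s_{2^im}$. The sequence $s$ dominates a sum of $2^i$ disjoint copies of $(s_{2^im})_m$, so concavity gives $\|(s_{2^im})_m\|_F\lesssim2^{-i/b}\|s\|_F$. Summation in $i$ proves the claim.

For $u\ge1$, consider the normalized Ky Fan norms
\[
 [A]_{m,u}=\Big(\frac1m\sum_{k\le m}s_k(A)^u\Big)^{1/u}.
\]
They satisfy
\begin{equation}\label{eq:KyFan}
 [A]_{m,u}\le m^{-1/a}\|A\|_a\qquad(a\ge u).
\end{equation}
Fix a simple $f$. Let $\tilde s(x)$ be the sequence associated with $s(f(x))$, and set
\[
 \psi_m=\E[\cZ f]_{m,1}\quad(1\le m\le N),\qquad\psi_m=0\quad(m>N).
\]
The sequence $\psi$ is decreasing. Since $s_m(A)\le[A]_{m,1}$, concavity and the equivalence of Gaussian moments give
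\begin{equation}\label{eq:psi}
 \|R_\mu f\|_{\ga(H,S_F)}\lesssim\Big\|\Big(\big(\E\,s_m(\cZ f)^b\big)^{1/b}\Big)_m\Big\|_F\lesssim\|\psi\|_F .
\end{equation}
For a given $m$ we write $f=f'+f''$, where $f'(x)$ consists of the first $m$ terms in a singular value decomposition of $f(x)$. Both parts can be chosen simple, and
\begin{equation}\label{eq:tail}
 m^{-1/c}\|f''(x)\|_c\le\tilde s_m(x).
\end{equation}

\subsection{Convex ideals at the endpoint}
\begin{proof}[Proof of Theorem~\ref{thm:ideals}(b)]
Let $p=p_*$. Put $\sigma_k=\E s_k(\cZ f)$ and $\phi_k=(\int\tilde s_k(x)^p\,dx)^{1/p}$. Both sequences are decreasing. Apply \eqref{eq:Z} to $f'$ with $a=p$ and to $f''$ with $a=c$. By Jensen's inequality, \eqref{eq:KyFan} and \eqref{eq:tail},
\[
 \Big(\frac1m\sum_{k\le m}\sigma_k^p\Big)^{1/p}\le\E[\cZ f]_{m,p}
 \lesssim\Big(\frac1m\sum_{k\le m}\phi_k^p\Big)^{1/p}+\phi_m
 \lesssim\Big(\frac1m\sum_{k\le m}\phi_k^p\Big)^{1/p}.
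\]
Thus $\sigma^p$ is weakly majorized by $C\phi^p$. It is therefore dominated by a convex combination of permutations of $C\phi^p$; see \cite[Chapter II]{Bhatia}. Using $p$-convexity twice, and then \eqref{eq:tilde}, we get
\[
 \|\sigma\|_F\lesssim\|\phi\|_F\lesssim\Big(\int\|\tilde s(x)\|_F^p\,dx\Big)^{1/p}\lesssim\|f\|_{L^p(S_F)} .
\]
Finally, $\psi_m\le\int_0^1\sigma_{\lceil vm\rceil}\,dv$. The sequence $(\sigma_{\lceil vm\rceil})_m$ repeats each entry of $\sigma$ at most $\lceil1/v\rceil$ times. By the upper $p$-estimate its norm is $O(v^{-1/p}\|\sigma\|_F)$. Since $p>1$, integration gives $\|\psi\|_F\lesssim\|\sigma\|_F$, and \eqref{eq:psi} finishes the proof.
\end{proof}

\subsection{Type suffices below the endpoint}
In the absence of $p$-convexity we use a covering lemma.

\begin{lemma}\label{lem:cover}
Let $F$ have an upper $p$-estimate, and let $y\ge0$ be supported in a finite set $I$. Suppose that the nonempty subsets $B\subset I$ carry weights $w_B\ge0$ with $\sum_{B\ni i}w_B\ge1$ for each $i\in I$. Then
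\[
 \|y\|_F^p\lesssim\sum_Bw_B\|y\one_B\|_F^p .
\]
\end{lemma}

\begin{proof}
Select each $B$ independently with probability $1-e^{-w_B}\le w_B$, and let $U$ be the union of the selected sets. Each $i\in I$ belongs to $U$ with probability at least $1/2$. Hence $y\le2\E(y\one_U)$, and so $\|y\|_F^p\le2^p\E\|y\one_U\|_F^p$. Shrink the selected sets to disjoint sets with the same union, apply the upper estimate, and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}(a)]
By Section~\ref{subsec:nec}, the restriction estimate implies that $S_F$ has type $p$. Its diagonal subspace $F$ then has type $p$ as well. Conversely, suppose that $F$ has type $p$, where $1<p<p_*$. Then $F$ has finite concavity and an upper $p$-estimate. By \eqref{eq:psi} it remains to bound $\|\psi\|_F$.

Let $\Phi(t)=\min\{t,t^{p_*}\}$. For $m\le N$ and $\lambda>0$, put
\[
 M(m,\lambda)=\int\frac1m\sum_{k\le m}\Phi\big(\tilde s_k(x)/\lambda\big)\,dx .
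\]
Split $f'$ into the parts with singular values above $\lambda$ and at most $\lambda$. Split $f''$ according to whether $\tilde s_m(x)>\lambda$ or $\tilde s_m(x)\le\lambda$. To these four functions, in this order, apply \eqref{eq:Z} with the exponent pairs
\[
 (1,1),\qquad(p_*,p_*),\qquad(1,c),\qquad(p_*,c).
\]
Using \eqref{eq:KyFan}, \eqref{eq:tail} and the monotonicity of $\tilde s(x)$, we obtain
\[
 \psi_m\lesssim\lambda\big(M(m,\lambda)+M(m,\lambda)^{1/p_*}\big).
\]
In particular,
\begin{equation}\label{eq:modular}
 M(m,\lambda)\gtrsim1\qquad\text{whenever }\psi_m\ge\lambda .
\end{equation}

Let $r$ range over the finitely many integers for which some $\psi_m$ lies in $[2^r,2^{r+1})$. Put $m_r=\#\{m:\psi_m\ge2^r\}$. Choose disjoint sets $I_r\subset\mathbb N$ with $|I_r|=m_r$, and let
\[
 I=\bigcup_rI_r,\qquad y=\sum_r2^r\one_{I_r}.
\]
By symmetry of the norm, $\|\psi\|_F\le2\|y\|_F$. For $\ell\in\Z$ define
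\[
 n_{r,\ell}(x)=\#\{k\le m_r:2^{r+\ell}\le\tilde s_k(x)<2^{r+\ell+1}\}.
\]
Estimate \eqref{eq:modular}, with $m=m_r$ and $\lambda=2^r$, gives a constant $C$ such that
\begin{equation}\label{eq:covering}
 C\int\sum_\ell\Phi(2^\ell)\frac{n_{r,\ell}(x)}{m_r}\,dx\ge1\qquad\text{for every }r .
\end{equation}

Let $\mathbb P_{x,\ell}$ be the uniform distribution on the sets $B\subset I$ with $|B\cap I_r|=n_{r,\ell}(x)$ for all $r$. For fixed $x$ and $\ell$, different values of $r$ count different indices $k$. Every such $B$ therefore satisfies
\[
 \|y\one_B\|_F\le2^{-\ell}\|\tilde s(x)\|_F .
\]
For nonempty $B$ set
\[
 w_B=C\int\sum_\ell\Phi(2^\ell)\,\mathbb P_{x,\ell}(\{B\})\,dx .
\]
Under $\mathbb P_{x,\ell}$, a given point of $I_r$ is covered with probability $n_{r,\ell}(x)/m_r$. Thus \eqref{eq:covering} is the hypothesis of Lemma~\ref{lem:cover}, and we conclude that
\[
 \|y\|_F^p\lesssim\sum_{\ell\in\Z}\Phi(2^\ell)2^{-\ell p}\int\|\tilde s(x)\|_F^p\,dx .
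\]
The series converges because $1<p<p_*$. By \eqref{eq:tilde}, the integral is $O(\|f\|_{L^p(S_F)}^p)$.
\end{proof}

\begin{remark}[Schatten--Lorentz classes]\upshape
Let $\Sigma$ be smooth, $1<a<\infty$, $1\le s<\infty$ and $1<p\le p_n$. The space $\ell^{a,s}$ has finite cotype, and it has type $p$ exactly when $p\le\min\{a,s\}$. It is $p$-convex when $a>p$ and $s\ge p$, or when $a=s=p$; see \cite{Creek}. Theorem~\ref{thm:ideals} and the commutative counterexample of \cite{SS2} therefore settle this scale. Restriction holds for $S^{a,s}$ precisely when $p\le\min\{a,s\}$, with the exception of the case $p=a=p_n<s$, where it fails.
\end{remark}

\section{Applications to orthonormal systems, variable phases, and PDE}

\subsection{Orthonormal systems}
The column case of Theorem~\ref{thm:main} is an endpoint estimate for densities. On smooth hypersurfaces it is the theorem of Frank and Sabin \cite{FS1}, with their exponent $(n+1)/n$. Here it also covers the measures \eqref{eq:MM}.

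\begin{corollary}
Let $\mu$ be admissible and $q=q_*$. For orthonormal $(h_j)\subset L^2(\mu)$ and $\nu_j\ge0$,
\[
 \boxed{\ \Big\|\sum_j\nu_j|E_\mu h_j|^2\Big\|_{L^{q/2}(\R^n)}\lesssim\|\nu\|_{\ell^{2q/(q+2)}}.\ }
\]
\end{corollary}

\begin{proof}
We may assume that the sum is finite. Take $G=\sum_j\nu_j^{1/2}h_j\otimes e_{j1}$, so that the left side is $\|E_\mu G\|_{L^q(S^q)}^2$. For $A,B$ as in \eqref{eq:weighted},
\[
 \|AGB\|^2\le\Tr\big(A^2\operatorname{diag}\nu\big)\le\|\nu\|_{(2/\theta)'},
\]
and $(2/\theta)'=2q/(q+2)$.
\end{proof}

\subsection{Carleson--Sj\"olin--H\"ormander operators}
Let $w\in C_c^\infty(\R^n\times\R^{n-1})$, and let $\Psi$ be smooth and real near $\supp w$. Assume there that $\partial^2_{x\xi}\Psi$ has rank $n-1$ and that the hypersurfaces $\xi\mapsto\nabla_x\Psi(x,\xi)$ have nonvanishing Gaussian curvature. Put
\[
 T_\lambda G(x)=\int e^{i\lambda\Psi(x,\xi)}w(x,\xi)G(\xi)\,d\xi,\qquad\lambda\ge1 .
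\]
The next corollary answers the variable-phase question of \cite{SS1}.

\begin{corollary}
For $q=q_n$ and $G\in L^2(\R^{n-1};M_N)$,
\[
 \boxed{\ \|T_\lambda G\|_{L^q(\R^n;S^q)}\lesssim\lambda^{-n/q}\|C_G\|_q^{1/2}\|R_G\|_q^{1/2}.\ }
\]
\end{corollary}

\begin{proof}
After a partition of unity and a rotation, $w$ has small support and $\partial^2_{x'\xi}\Psi$ is invertible on it. Two scalar estimates are then classical \cite[Chapter IX]{Stein}. H\"ormander's $L^2$ theorem gives
\[
 \|T_\lambda h(\cdot,x_n)\|_{L^2(\R^{n-1})}\lesssim\lambda^{-(n-1)/2}\|h\|_2
\]
uniformly in $x_n$. Stationary phase bounds the kernel of $T_\lambda T_\lambda^*$ by $C(1+\lambda|x-y|)^{-(n-1)/2}$. Hence $Th(x)=T_\lambda h(x/\lambda)$ satisfies (H1) and (H2) with $\rho=1$ and $\beta=(n-1)/2$, uniformly in $\lambda$. Apply Theorem~\ref{thm:factor}, the duality \eqref{eq:duality}, and Lemma~\ref{lem:compare}, and undo the dilation.
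\end{proof}

\subsection{Schr\"odinger evolution in every dimension}
Let $P$ be a nondegenerate real quadratic form on $\R^d$, $d\ge1$, of any signature, and let $q=2(d+2)/d$. For $U_0\in L^2(\R^d;M_N)$,
\[
 \boxed{\ \|e^{itP(D)}U_0\|_{L^q(\R^{1+d};S^q)}\lesssim\|C_{U_0}\|_q^{1/2}\|R_{U_0}\|_q^{1/2}.\ }
\]
If $\widehat{U_0}$ is supported in the unit ball, this is Theorem~\ref{thm:main} for the graph of $P$, because Plancherel's theorem preserves both square functions up to a constant. The two sides scale in the same way under parabolic dilations. Rescaling and density give the general case.

\section{Further directions}

For curved hypersurfaces and unitary ideals, Theorem~\ref{thm:ideals} leaves one situation undecided: $p=p_n$, with $F$ of type $p_n$ but not $p_n$-convex. The Lorentz spaces of \cite{SS2} show that the estimate can fail there. We do not know whether it always fails, nor whether the endpoint estimate for $F$ implies the one for $S_F$. We have also made no attempt to find the best constant in \eqref{eq:mean}.

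\end{document}
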